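\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathbf{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rodd}[1]{\mathbb{R}^{0|#1}}

\begin{document}

\title[Jets of simplicial manifolds as vector bundles]{Jets of simplicial manifolds as vector bundles\\
(without filling horns)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

A simplicial manifold $K_\bullet$ can be differentiated by mapping into it the nerve of the pair groupoid of $\rodd{n}$. Such maps form a presheaf on supermanifolds, the $n$-jet of $K_\bullet$. \v Severa's theorem \cite[Prop.~9.2]{sev} says that if $K_\bullet$ is Kan and $m$-truncated, then this presheaf is representable for every $n$. For $n=1$ one obtains the $L_\infty$-algebroid of $K_\bullet$. We give a short proof of the theorem for all $n$, together with a formula for the representing supermanifold (Proposition~\ref{pro:main}).

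The idea is to ignore the face map $d_0$. A simplicial map out of the nerve of a pair groupoid is determined by its values on the simplices that start at a base point, and $d_0$ imposes no condition on these values (Section~\ref{sec:cone}). Near $K_0$, all the other faces and degeneracies can be made linear (Section~\ref{sec:lin}). The problem thus becomes a linear one, and its solutions form a vector bundle (Appendix~\ref{sec:proof}). One elementary lemma about modules (Section~\ref{sec:DK}) provides both the linearization and the solution of the linear problem.

The argument in \cite{sev} also uses simplices starting at a base point, and builds a tower of fibre products by filling horns. Li \cite{li} pointed out that it is incomplete. For $n=1$ it was completed by Li, Ryvkin, Wessel and Zhu \cite{lrwz}, who identified the answer with the tangent complex, and Dorsch \cite{dor1,dor2} then removed the Kan condition. The closest work to ours is by Cabrera and del Hoyo \cite{cdh}. Our Lemma~\ref{lem:lin} is their theorem on the existence of frames, which they prove by induction through local horn spaces. From it they reach the case $n=1$ by dividing the algebra of cochains by an ideal, proving that the quotient is semi-free, and establishing an adjunction between cosimplicial and differential graded algebras. A formal version of the linearization is due to Rogers \cite[Thm.~2.49]{rog}, and the device of discarding $d_0$ is taken from Pridham \cite{pri1,pri2}. Lemma~\ref{lem:cone} is a case of the d\'ecalage adjunction (cf.~\cite{ill}), and Lemma~\ref{lem:DK} is part of the Dold--Kan correspondence \cite{dold,kan}. All three lemmas are proved below. Our contribution is the direct route through them, which needs no tower of fibre products, no local Kan conditions and no differential graded algebras, and which is the same for every $n$. We know of no earlier complete proof for $n\geq2$.

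\section{Introductory example -- the nerve of a Lie group}

Let $G$ be a Lie group and $D=\rodd{n}$. A point of the $n$-jet of the nerve of $G$ is a map $c:D\times D\to G$, depending on parameters, with
\[
c(t_0,t_1)\,c(t_1,t_2)=c(t_0,t_2).
\]
The solutions are $c(t_0,t_1)=g(t_0)^{-1}g(t_1)$, where $g(t)=c(0,t)$ is subject only to $g(0)=1$. Since $D$ is infinitesimal, $g$ stays inside any chart around $1$. After choosing a chart we can therefore regard $g$ as a $\mathfrak g$-valued function on $D$ vanishing at the origin. These functions form a finite-dimensional vector superspace, which represents the $n$-jet.

To see what should be generalized, describe a $k$-simplex of the nerve by its edges $(g_1,\dots,g_k)$ issuing from the vertex $0$. For $i\geq1$ the face $d_i$ deletes $g_i$, and a degeneracy either repeats an entry or puts $1$ in front. All these maps are linear in any chart centred at $1$. The group law appears only in
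\[
d_0(g_1,\dots,g_k)=(g_1^{-1}g_2,\dots,g_1^{-1}g_k).
\]

\section{Notation}

Supermanifolds are smooth, Hausdorff, second countable and finite-dimensional.\footnote{If components of different dimensions are allowed, one works over each component of $K_0$ separately.} Formulas written with points refer to points with values in an arbitrary supermanifold. Modules and vector bundles are $\mathbb Z/2\mathbb Z$-graded, linear maps are even, and a vector bundle is identified with its total space.

Let $W\to X$ be a vector bundle and $R=C^\infty(X)$. We use the standard facts that $\Gamma(W^*)$ is a projective $R$-module and that for any map $x:Y\to X$
\begin{equation}\label{eq:lift}
\{\mbox{lifts of }x\mbox{ to }W\}=\Hom_R\bigl(\Gamma(W^*),C^\infty(Y)\bigr).
\end{equation}
Both are clear for trivial bundles, and every bundle is a direct summand of a trivial one.

The category $\Delta$ has objects $[k]=\{0<\dots<k\}$ and non-decreasing maps. The injection omitting $i$ is $\partial^i$, and the surjection repeating $i$ is $\sigma^i$. In a simplicial object, $\alpha:[l]\to[k]$ induces $\alpha^*:K_k\to K_l$, and $\partial^i$, $\sigma^i$ induce $d_i$, $s_i$. We write
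\[
\Delta_*\subset\Delta
\]
for the subcategory of maps with $\alpha(0)=0$. It contains every $\sigma^i$, and every $\partial^i$ except $\partial^0$. Contravariant functors on $\Delta_*$ are called \emph{almost simplicial} objects, and covariant ones \emph{almost cosimplicial}.

From now on $K_\bullet$ is an arbitrary simplicial supermanifold, $D=\rodd{n}$, $\Lambda=C^\infty(D)$, and $\Lambda_+\subset\Lambda$ is the ideal of functions vanishing at $0$. For a supermanifold $N$, the nerve of the submersion $N\times D\to N$ is
\[
P_k=N\times D^{k+1},\qquad\alpha^*(t_0,\dots,t_k)=(t_{\alpha(0)},\dots,t_{\alpha(l)}).
\]
The $N$-component is left unchanged and is omitted from formulas. The \emph{$n$-jet} of $K_\bullet$ (in \cite{sev}, the $n$-jet of $F_{K_\bullet}$) is the presheaf
\[
J(N)=\Hom_\Delta(P_\bullet,K_\bullet).
\]

\section{Simplices starting at the origin}\label{sec:cone}

The submanifolds
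\[
Z_k=\{t_0=0\}\subset P_k,\qquad Z_k\cong N\times D^k,
\]
are preserved by $\Delta_*$, so they form an almost simplicial supermanifold.

\begin{lem}\label{lem:cone}
Restriction is a bijection $\Hom_\Delta(P_\bullet,K_\bullet)\to\Hom_{\Delta_*}(Z_\bullet,K_\bullet)$.
\end{lem}

\begin{proof}
Every $t=(t_0,\dots,t_k)$ equals $d_0(0,t)$. Hence the only possible simplicial extension of an almost simplicial map $g$ is
\[
f_k(t)=d_0\,g_{k+1}(0,t).
\]
If $t_0=0$ then $(0,t)=s_0t$, so $f_k(t)=d_0s_0\,g_k(t)=g_k(t)$. Thus $f$ extends $g$. For any $\alpha:[l]\to[k]$ in $\Delta$, let $\alpha_+:[l+1]\to[k+1]$ be the map in $\Delta_*$ with $\alpha_+\partial^0=\partial^0\alpha$. Then
\[
\alpha^*f_k(t)=d_0\,\alpha_+^*\,g_{k+1}(0,t)=d_0\,g_{l+1}(0,\alpha^*t)=f_l(\alpha^*t),
\]
so $f$ is simplicial.
\end{proof}

\section{Reminder on normalized cochains}\label{sec:DK}

Let $A^\bullet$ be an almost cosimplicial module over a ring $R$. Its \emph{normalized part} is
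\[
\bar A^k=\bigcap_{0\leq i<k}\ker(\sigma^i:A^k\to A^{k-1}),\qquad\bar A^0=A^0.
\]

\begin{lem}\label{lem:DK}
Let $A^\bullet$ and $B^\bullet$ be almost cosimplicial $R$-modules.
\begin{enumerate}
\item[(a)] The natural map $\bigoplus_\iota\bar A^l\to A^k$, $(a_\iota)\mapsto\sum\iota a_\iota$, is an isomorphism. Here $\iota$ runs over all injections $[l]\to[k]$ in $\Delta_*$, $0\leq l\leq k$.
\item[(b)] Restriction is a bijection $\Hom(A^\bullet,B^\bullet)\to\prod_k\Hom_R(\bar A^k,\bar B^k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $0\leq p\leq k$ put $A^k_p=\bigcap_{i<p}\ker\sigma^i\subset A^k$, so that $A^k_0=A^k$ and $A^k_k=\bar A^k$. Let $p<k$. For $i<p$ we have $\sigma^i\sigma^p=\sigma^{p-1}\sigma^i$ and $\sigma^i\partial^{p+1}=\partial^p\sigma^i$. Hence $\sigma^p$ maps $A^k_p$ to $A^{k-1}_p$, and $\partial^{p+1}$ maps $A^{k-1}_p$ to $A^k_p$. Since $\sigma^p\partial^{p+1}=\id$, the map $\partial^{p+1}$ is injective and
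\[
A^k_p=A^k_{p+1}\oplus\partial^{p+1}A^{k-1}_p.
\]
By induction on $k-p$, it follows that $A^k_p$ is the direct sum of the $\iota\bar A^l\cong\bar A^l$ over those $\iota$ whose image contains $0,\dots,p$. Indeed, the first summand above accounts for the $\iota$ whose image also contains $p+1$, and the second for the others. Now take $p=0$.

(b) By (a), a sequence $\psi_l:\bar A^l\to\bar B^l$ has only one possible extension, namely $\psi(\iota a)=\iota\psi_l(a)$ for $a\in\bar A^l$. The equation $\psi(\beta a)=\beta\psi_l(a)$ then holds for every $\beta:[l]\to[k]$ in $\Delta_*$, because a non-injective $\beta$ has the form $\beta'\sigma^i$ and makes both sides vanish. Taking $\beta=\alpha\iota$ shows that $\psi$ commutes with every $\alpha$ in $\Delta_*$.
\end{proof}

\section{Linearizing everything but $d_0$}\label{sec:lin}

Put $X=K_0$ and $R=C^\infty(X)$. In $\Delta_*$ the object $[0]$ is both terminal and initial. We therefore have maps
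\[
e_k:X\to K_k,\qquad\pi_k:K_k\to X,\qquad\pi_ke_k=\id
\]
(the total degeneracy and the vertex $0$), compatible with all of $\Delta_*$. We regard $X$ as a closed submanifold of $K_k$ by means of $e_k$, and set
\[
V_k=\ker(T\pi_k|_X),\qquad\mbox{so that}\qquad TK_k|_X=TX\oplus V_k.
\]
The derivatives of the structure maps make $V_\bullet$ an almost simplicial vector bundle over $X$, with $V_0=X$ of rank zero. Its own maps $e_k$ and $\pi_k$ are the zero section and the bundle projection. The modules
\[
C^k=\Gamma(V_k^*)
\]
form an almost cosimplicial $R$-module.

\begin{lem}\label{lem:lin}
There is an almost simplicial map $\phi:K_\bullet\to V_\bullet$ such that each $\phi_k$ is the identity on $X$ and a local diffeomorphism at every point of $X$.
\end{lem}

\begin{proof}
Let $I^k\subset C^\infty(K_k)$ be the kernel of $e_k^*$, viewed as an $R$-module through $\pi_k$. By the chain rule,
\[
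\delta:I^\bullet\to C^\bullet,\qquad\delta a=da|_{V_k},
\]
is a morphism of almost cosimplicial $R$-modules. It is onto: $V_k^*$ is the conormal bundle of $X$, and by a partition of unity every conormal section is the differential of a function vanishing on $X$.

By Lemma~\ref{lem:DK}(a), the map $\delta:\bar I^k\to\bar C^k$ is a direct summand of $\delta:I^k\to C^k$. So it is onto, its target is projective, and we can choose a right inverse for each $k$. By Lemma~\ref{lem:DK}(b), these right inverses extend to a morphism $\tau:C^\bullet\to I^\bullet$, and $\delta\tau=\id$.

By \eqref{eq:lift}, $\tau$ is the same thing as an almost simplicial map $\phi:K_\bullet\to V_\bullet$ with $\phi_k$ lifting $\pi_k$. As $\tau$ takes values in $I^\bullet$, the restriction of $\phi_k$ to $X$ is the zero section. As $\delta\tau=\id$, the derivative of $\phi_k$ along $X$ is the identity of $TX\oplus V_k$. The inverse function theorem finishes the proof.
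\end{proof}

\section{Jets as vector bundles}

For $k\geq1$ let
\[
E_k=\bigcap_{i=1}^k\ker(d_i:V_k\to V_{k-1}).
\]
These are the terms of the tangent complex of $K_\bullet$. Every injection in $\Delta_*$ other than an identity factors through some $\partial^i$ with $i\geq1$, so Lemma~\ref{lem:DK}(a) gives
\[
C^k=\bar C^k\oplus\sum_{i=1}^k\partial^iC^{k-1}.
\]
This is a decomposition of the vector bundle $V_k^*$, and $E_k$ is the annihilator of the second summand. Hence $E_k$ is a vector bundle, and restriction gives
\begin{equation}\label{eq:E}
\bar C^k\cong\Gamma(E_k^*).
\end{equation}

\begin{prop}\label{pro:main}
Let $K_\bullet$ be a simplicial manifold or supermanifold which is Kan and $m$-truncated, or more generally one for which $E_k=0$ whenever $k>m$. Then for every $n$ the $n$-jet of $K_\bullet$ is represented by the total space of the vector bundle
\[
\bigoplus_{k=1}^m\Lambda_+^{\otimes k}\otimes E_k\longrightarrow K_0.
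\]
\end{prop}

Appendix~\ref{sec:proof} recalls the two hypotheses and deduces the proposition from the three lemmas. It also shows that the representing supermanifold embeds in $\HOM(D^m,K_m)$, as stated in \cite{sev}.

The isomorphism obtained there is explicit. Let $y_k:K_k\to E_k$ be $\phi_k$ followed by the projection $V_k\to E_k$ dual to $\bar C^k\subset C^k$. A simplicial map $f$ corresponds to the point $f_0(0)$ of $K_0$ together with the functions
\[
y_k\bigl(f_k(0,\,u_1,\,u_1+u_2,\,\dots,\,u_1+\dots+u_k)\bigr),\qquad1\leq k\leq m.
\]
They take values in the fibre of $E_k$ over $f_0(0)$, vanish when any $u_i$ is zero, and are otherwise arbitrary.

For $n=1$ the $k$-th function is a multiple of $u_1\cdots u_k$, so it has weight $k$ under the dilations of $D$. The $1$-jet is thus the graded manifold $\bigoplus_kE_k[k]$, as in \cite{lrwz}. The vector bundle structure depends on the choice of $\phi$. The supermanifold and the action of $\HOM(D,D)$ on it (for $n=1$, the grading and the differential) are canonical by the Yoneda lemma.

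\section{Which hypotheses are needed?}

The existence of horn fillers plays no role in the proof. Their uniqueness serves only to make the answer finite-dimensional: for an arbitrary $K_\bullet$ the same argument identifies $J$ with the fibre product over $K_0$ of all the bundles $\Lambda_+^{\otimes k}\otimes E_k$, $k\geq1$.

Each finite partial product is a retract of $J$. If $J$ is a supermanifold, the dimensions of these partial products are therefore bounded. For $n\geq1$ we have $\Lambda_+\neq0$, so the $n$-jet is representable if and only if $E_k=0$ for all large $k$.

\section{Examples}

\begin{example}
For the nerve of a Lie groupoid, $E_1$ is the Lie algebroid $A$ and the other $E_k$ vanish. The $n$-jet is $\Lambda_+\otimes A$. For the pair groupoid of a manifold $M$ this is the familiar non-canonical isomorphism $(\Pi T)^nM\cong\Lambda_+\otimes TM$.
\end{example}

\begin{example}
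For $K(U(1),p)$ with $p\geq1$, the only non-zero term is $E_p=\mathbb R$. The $n$-jet is the vector superspace $\Lambda_+^{\otimes p}$, of total dimension $(2^n-1)^p$. For $n=1$ it is $\mathbb R[p]$.
\end{example}

\begin{example}
For the nerve of a Lie crossed module $H\to G$ we have $E_1\cong\mathfrak g$ and $E_2\cong\mathfrak h$, and the higher terms vanish. The $n$-jet is $(\Lambda_+\otimes\mathfrak g)\oplus(\Lambda_+^{\otimes2}\otimes\mathfrak h)$, which for $n=1$ is $\mathfrak g[1]\oplus\mathfrak h[2]$.
\end{example}

\appendix

\section{Proof of Proposition \ref{pro:main}}\label{sec:proof}

Recall \cite{hen,sev} that for a \emph{Kan} simplicial (super)manifold, the spaces of horns $K_{k,j}\subset(K_{k-1})^k$ are submanifolds and the maps $(d_i)_{i\neq j}:K_k\to K_{k,j}$ are surjective submersions. It is \emph{$m$-truncated} if these maps are isomorphisms for $k>m$. (In \cite{sev} this is required for $k=m$ too, which is a special case.) Then for $k>m$ the map $(d_1,\dots,d_k)$ has injective derivative, so $E_k=0$.

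We now compute $J(N)$ for an arbitrary $K_\bullet$. Fix $\phi$ as in Lemma~\ref{lem:lin}. We claim that there are bijections, natural in $N$,
\begin{align*}
J(N)&\cong\Hom_{\Delta_*}(Z_\bullet,K_\bullet)\\
&\cong\Hom_{\Delta_*}(Z_\bullet,V_\bullet)\\
&\cong\{x:N\to X\mbox{ with a lift to }\Lambda_+^{\otimes k}\otimes E_k\mbox{ for each }k\geq1\}.
\end{align*}
When $E_k=0$ for $k>m$, the last set is the set of maps from $N$ to $\bigoplus_{k=1}^m\Lambda_+^{\otimes k}\otimes E_k$, so the claim implies the proposition. The first bijection is Lemma~\ref{lem:cone}.

The second is composition with $\phi$. Call a map to $K_l$ or $V_l$ \emph{small} if its underlying continuous map takes values in $X$. Since $\phi_l$ is the identity on $X$ and is locally invertible there, a small map to $V_l$ has a unique small lift to $K_l$ locally, and hence globally. The underlying space of $D$ is a point, so $e_k:Z_0\to Z_k$ is a homeomorphism of underlying spaces. Almost simplicial maps commute with $e_k$, and therefore those defined on $Z_\bullet$ consist of small maps. Thus every almost simplicial $h:Z_\bullet\to V_\bullet$ is $\phi g$ for a unique family of small maps $g_k:Z_k\to K_k$. This family is almost simplicial, because $\alpha^*g_k$ and $g_l\alpha^*$ are small and have the same composition with $\phi_l$.

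For the third, note that an almost simplicial $h:Z_\bullet\to V_\bullet$ commutes with $\pi_k$. So $h_k$ lifts the composition of the projection $Z_k\to N$ with $x=h_0:N\to X$. Fix $x$, and use it to make $B^k=C^\infty(Z_k)$ an $R$-module. By \eqref{eq:lift}, Lemma~\ref{lem:DK}(b) and \eqref{eq:E}, and since $C^0=0$, the maps $h$ with $h_0=x$ form the set
\[
\Hom(C^\bullet,B^\bullet)=\prod_{k\geq1}\Hom_R\bigl(\Gamma(E_k^*),\bar B^k\bigr).
\]
Now $\bar B^k$ consists of the functions on $Z_k$ that restrict to zero on each submanifold $t_i=t_{i-1}$, $1\leq i\leq k$, where $t_0=0$. In the coordinates $u_i=t_i-t_{i-1}$ these submanifolds are $u_i=0$, so
\[
\bar B^k=C^\infty(N)\otimes\Lambda_+^{\otimes k}.
\]
As $\Lambda_+$ is finite-dimensional, \eqref{eq:lift} identifies $R$-linear maps $\Gamma(E_k^*)\to\bar B^k$ with lifts of $x$ to $\Lambda_+^{\otimes k}\otimes E_k$. The only choice we made was that of $\phi$, which does not involve $N$, so all three bijections are natural. This proves the proposition.\qed

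\medskip

Finally, we check that $f\mapsto f_m(0,\cdot)$ embeds $J$ in $\HOM(D^m,K_m)$. It is enough to show that its composition with $\HOM(D^m,\phi_m)$, which is $f\mapsto h_m$, is an embedding. By the formula in the proof of Lemma~\ref{lem:DK}(b), this composition is a map of vector bundles
\[
\bigoplus_{k=1}^m\Lambda_+^{\otimes k}\otimes E_k\to\Lambda^{\otimes m}\otimes V_m,
\]
whose target is the submanifold of $\HOM(D^m,V_m)$ consisting of maps with constant projection to $X$. For $k\leq m$ choose $\iota:[k]\to[m]$ and $\rho:[m]\to[k]$ in $\Delta_*$ with $\rho\iota=\id$. Then $h_k=\iota^*h_m\rho^*$, so the bundle map has a linear left inverse and is an embedding.

\end{document}
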